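\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thm}{Main Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title[Resolution of tame quotient singularities by truncation]{Functorial resolution of tame quotient singularities by truncation of graded algebras}
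\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using neither stacks nor toric geometry, that varieties with tame quotient singularities over an algebraically closed field have a projective resolution commuting with smooth base change.
\end{abstract}

\maketitle
\tableofcontents

By de Jong's work on alterations \cite{dJ}, a projective variety acquires quotient singularities after a purely inseparable cover and a modification. When the groups involved have order prime to the characteristic, these singularities can be resolved, and Buonerba \cite{Bu} showed that this can be done compatibly with \'etale morphisms. We give a simpler proof of his theorem, in the following form.

\begin{mthm}[\ref{main}]
Let $k$ be an algebraically closed field. To every variety $X/k$ with tame quotient singularities one can attach a smooth variety $M(X)$ and a projective birational morphism $r_X:M(X)\to X$ which is an isomorphism over the smooth locus of $X$. If $X$ is quasi-projective, so is $M(X)$. For every smooth, in particular every \'etale, morphism $f:Y\to X$ there is a unique $Y$-isomorphism $\phi_f:f^*M(X)\to M(Y)$.
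\end{mthm}

The proof in \cite{Bu} uses two kinds of covering stacks, coarse moduli spaces, a gluing theorem for locally defined weighted blow-ups, and an extra induction with ordered divisors to remove the non-tame groups which these blow-ups create. Bergh and Rydh \cite[Theorem E]{BR} prove the theorem by making the stabilizers of a smooth stack abelian and then running the destackification algorithms of Bergh \cite{Be}. Abelian stabilizers can also be handled by torification \cite{ATW}, or by the combinatorics of locally toric varieties \cite{W1}. These methods give more than we do: for instance \cite{BR} allows linearly reductive group schemes and keeps track of a normal crossings boundary. They are also much longer, and they remain the standard way to remove quotient singularities, see \cite[\S1.4]{W3}.

Our proof consists in writing down two graded algebras. Suppose that the stabilizers of $X$ have order at most $N$. The first algebra, \ref{step1}, is an extended Rees algebra. It presents a blow-up of $X$ as a quotient $P/\Gm$, where $P$ has tame quotient singularities with stabilizers of order less than $N$. By induction $P$ has a functorial resolution, to which the action lifts. This leaves us with the quotient of a \emph{smooth} variety $\Spec\cR$ by $\Gm$, acting with stabilizers of order at most $l$, say. The second algebra, \ref{step2}, is
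\[
\cB=\text{the subalgebra of $\cR$ generated by the elements of degree less than $l$.}
\]
Counting the generators of one ideal shows that $\Spec\cB$ is again smooth. So $\Proj\cB_{\geq0}$ is again the quotient of a smooth variety by $\Gm$, and the stabilizers now have order less than $l$, because the generators have degree less than $l$. After $l-1$ truncations the action is free and the quotient is smooth. The definition of $\cB$ involves no choices, so there is nothing to glue and no exceptional divisor to remember. It is also irrelevant whether the characteristic divides $l$.

Several ideas are borrowed. The plan of the induction is Buonerba's: blow up the locus of largest stabilizer, resolve a cover with smaller stabilizers, and finish with cyclic quotients. In place of his covering stack we use a variety, obtained by W{\l}odarczyk's construction of cobordant blow-ups \cite{W2}. In coordinates a truncation is the classical weighted blow-up of a cyclic quotient singularity, as in Fujiki \cite{Fu} and in \cite{Bu}. Niederkr\"uger and Pasquotto \cite{NP1,NP2} resolve symplectic quotients by a circle, and then by a torus, through a similar reduction of the largest isotropy group. The purity argument in \ref{charts} is the one behind Vistoli's stack \cite[2.8]{Vi}, and the lifting of group actions is from \cite[3.9.1]{Ko2}. What we believe to be new is the truncation lemma \ref{truncation}, and the resulting proof, which stays among varieties.

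Besides standard commutative algebra and descent, we use the Chevalley--Shephard--Todd theorem, purity of the branch locus, and the linearization of line bundles. Each is stated below. Tameness is needed in the first step, and we have nothing to say about wild actions.

\section{Generalities}

Throughout, $k$ is algebraically closed. A variety is an integral separated $k$-scheme of finite type, and points are closed points. A morphism is projective if it is proper and has a relatively ample line bundle. Projective morphisms of varieties are stable under composition.

\subsection{Tame quotient singularities}

An action of a finite group $G$ on a smooth quasi-projective scheme $U$, possibly disconnected, is \emph{tame} if it is free on a dense open set and all stabilizers have order invertible in $k$. A variety has \emph{tame quotient singularities} if it has an \'etale cover by quotients $U/G$ of tame actions. Such a variety is normal.

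Let $\cC_N$ be the class of varieties having such a cover in which all stabilizers have order at most $N$. No bound is put on the dimension. The class $\cC_1$ consists of the smooth varieties, and by quasi-compactness every variety with tame quotient singularities lies in some $\cC_N$. Since invariants commute with flat base change, a variety which is smooth over a member of $\cC_N$ lies in $\cC_N$.

\begin{fact}\label{linear}
Let a finite group $G$ of order invertible in $k$ act on a smooth quasi-projective scheme $U$, and let $z$ be a fixed point.
\begin{enumerate}
\item The fixed scheme $U^G$ is smooth at $z$, with tangent space $(T_zU)^G$. Hence $G$ fixes no non-zero normal vector to $U^G$.
\item If the action on $T_zU$ is generated by pseudoreflections, then $U/G$ is smooth at the image of $z$.
\end{enumerate}
\end{fact}

Indeed, averaging makes the action on $\widehat\cO_{U,z}$ linear. Then (1) follows from complete reducibility, and (2) is the Chevalley--Shephard--Todd theorem \cite[V, \S5, Th\'eor\`eme 4]{Bo}.

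\begin{fact}[Purity, {\cite[X.3]{SGA}}]\label{purity}
A finite extension of a regular local ring by a normal domain is \'etale as soon as it is \'etale in codimension one.
\end{fact}

\begin{definition}
A \emph{chart} $(U,G)$ of $X$ consists of a smooth affine scheme $U$, a finite group $G$ of order invertible in $k$ acting on $U$ freely outside a closed set of codimension at least two, and an \'etale morphism $U/G\to X$.
\end{definition}

\begin{lemma}\label{charts}
Let $X\in\cC_N$.
\begin{enumerate}
\item $X$ is covered by charts with $|G|\leq N$.
\item If $(U,G)$ is a chart and $z\in U$ lies over $x\in X$, then up to isomorphism the $\widehat\cO_{X,x}$-algebra $\widehat\cO_{U,z}$ depends only on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $U/G\to X$ as in the definition of $\cC_N$, and a point $z\in U$ with stabilizer $H$. The map $U/H\to U/G$ is \'etale at the image of $z$. Let $K$ be the normal subgroup of $H$ generated by the elements which fix pointwise a prime divisor through $z$. By \ref{linear}, $U/K$ is smooth at the image $\bar z$ of $z$. Suppose that $h\in H$ fixes pointwise a prime divisor of $U/K$ through $\bar z$, and let $\Delta\ni z$ be a prime divisor above it. Each point of $\Delta$ is fixed by some element of $Kh$. As $\Delta$ is irreducible, one element of $Kh$ fixes all of $\Delta$, so $h\in K$. Thus a small invariant affine neighbourhood of $\bar z$, with the group $H/K$, is a chart.

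(2) Let $S,S'$ be two such algebras. They are regular, and they are finite and \'etale in codimension one over the normal domain $A=\widehat\cO_{X,x}$. Let $S''$ be the integral closure of $A$ in a compositum of their fraction fields. It is a finite local $A$-algebra. Localized at a height one prime of $A$, it is a direct factor of the \'etale algebra obtained from $S\otimes_AS'$. So $S''$ is \'etale in codimension one over $S$ and over $S'$, hence \'etale by \ref{purity}. All these rings are complete with residue field $k$, so $S=S''=S'$.
\end{proof}

Two things are therefore independent of the chart: the order $|G_x|\leq N$ of the stabilizer of $z$, which is the degree of $\widehat\cO_{U,z}$ over $\widehat\cO_{X,x}$, and, for $g\in\cO_{X,x}$, the order of vanishing $\ord_xg$ of the pullback of $g$ at $z$. Both are unchanged by \'etale pullback.

\subsection{Seifert bundles}

By a \emph{graded algebra} on a variety $Y$ we mean a finitely generated quasi-coherent $\cO_Y$-algebra $\cB=\bigoplus_{m\in\mathbf Z}\cB_m$ such that $\cB_0=\cO_Y$ and $\Spec\cB$ is a normal variety. By Gordan's lemma each $\cB_m$ is coherent and $\cB_{\geq0}$ is finitely generated. The grading is an action of $\Gm$ on $\Spec\cB$, and $\Spec\cB\to Y$ is surjective and is the categorical quotient. The pullback of $\cB$ along a smooth morphism of varieties is again a graded algebra: its spectrum is normal, and it is connected because idempotents have degree zero.

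We take the following name from \cite{Ko1}.

\begin{definition}
Let $\cR$ be a graded algebra on $Y$. We call $P=\Spec\cR\to Y$ a \emph{Seifert bundle} if, locally on $Y$, the algebra $\cR$ has a homogeneous unit of positive degree. The bundle has \emph{index at most $l$} if these units can be chosen with degrees in $\{1,\dots,l\}$.
\end{definition}

A bundle of index one is locally $Y\times\Gm$. In that case $Y$ is smooth if $P$ is.

We need two ways of producing Seifert bundles. Write $\Spec^+\cB$ for the complement in $\Spec\cB$ of the common zeros of $\cB_{>0}$.

\begin{lemma}\label{proj}
Let $\cB$ be a graded algebra on $Y$ with $\cB_{>0}\neq0$. Then
\[
\Spec^+\cB\longrightarrow\Proj\cB_{\geq0}
\]
is a Seifert bundle whose base is projective over $Y$, and its formation commutes with smooth base change on $Y$. It has index at most $l$ if $\cB$ is generated in degrees $\leq l$. It coincides with $\Spec\cB\to Y$ over any open set where the latter is a Seifert bundle.
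\end{lemma}

\begin{proof}
Projectivity and base change are general properties of $\Proj$. For the rest we may take $Y$ affine and write $B$ for the ring of sections of $\cB$. If $b$ is homogeneous of positive degree, then $B[b^{-1}]=B_{\geq0}[b^{-1}]$. So the maps $\Spec B[b^{-1}]\to\Spec B[b^{-1}]_0=D_+(b)$ glue to a Seifert bundle, with the unit $b$ over $D_+(b)$. This bundle is surjective, so a family of sets $D_+(b)$ covers the base whenever the sets $\{b\neq0\}$ cover $\Spec^+B$. Apply this to the generators of positive degree to bound the index, and to a single unit to get the last assertion.
\end{proof}

\begin{fact}[{\cite[Theorem 1.6]{Su}, \cite[Theorem 2.14]{Br}}]\label{linearization}
If a connected linear algebraic group acts on a normal variety, then every line bundle on it has a positive power which admits a linearization.
\end{fact}

\begin{lemma}\label{descent}
Let $P\to Y$ be a Seifert bundle, and let $Q\to P$ be a projective, birational, $\Gm$-equivariant morphism from a normal variety. Then $Q$ is a Seifert bundle over a variety $Q/\Gm$ which is projective over $Y$. Its formation commutes with smooth base change on $Y$.
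\end{lemma}

\begin{proof}
By \ref{linearization} there is a linearized line bundle $L$ on $Q$ which is ample over $P$. Let $\mathcal A$ be the direct image on $Y$ of $\bigoplus_{d\geq0}L^{d}$, graded by $d$. It is finitely generated and $Q=\Proj\mathcal A$. The algebra of invariants $\mathcal A^{\Gm}$ is also finitely generated, and its part with $d=0$ is $\cO_Y$, because $P$ is normal. So $Q/\Gm:=\Proj\mathcal A^{\Gm}$ is projective over $Y$.

Now restrict to an affine open set of $Y$ over which $P$ has a unit $u$ of weight $l>0$. If a section $s$ of $L^d$ has weight $m$, then $s^lu^{-m}$ is invariant and has the same zeros. Hence $Q$ is covered by the affine sets $\{s\neq0\}$ with $s$ invariant and $d>0$, and $Q\to Q/\Gm$ is defined everywhere. Such a set is the preimage of $D_+(s)\subset Q/\Gm$, its invariant functions are the functions on $D_+(s)$, and it carries the unit $u$. So we have a Seifert bundle. The last assertion holds because Seifert bundles pull back to Seifert bundles and categorical quotients are unique.
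\end{proof}

Finally we recall the graded form of Nakayama's lemma.

\begin{fact}\label{nakayama}
Let $A$ be a $\mathbf Z$-graded ring with $A_0$ local. The homogeneous non-units span a proper ideal $\fn_A$, which contains every proper homogeneous ideal. A finitely generated graded module $W$ with $W=\fn_AW$ is zero.
\end{fact}

\begin{proof}
If $a,b$ have the same degree and $a+b=u$ is a unit, then one of $a/u,\,b/u\in A_0$ is a unit. This gives the first assertion. If $W\neq0$, take a minimal set of homogeneous generators $w_i$ and write $w_1=\sum c_iw_i$ with $c_i\in\fn_A$ homogeneous. Then $c_1$ has degree zero, so $1-c_1$ is a unit, contradicting minimality.
\end{proof}

\section{Resolution}

\begin{thm}\label{main}
To every variety $X$ with tame quotient singularities one can attach a smooth variety $M(X)$ and a projective birational morphism $r_X:M(X)\to X$ which is an isomorphism over the smooth locus of $X$. If $X$ is quasi-projective, so is $M(X)$. For every smooth morphism of varieties $f:Y\to X$ there is a unique $Y$-isomorphism $\phi_f:f^*M(X)\to M(Y)$.
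\end{thm}

Quasi-projectivity follows from the projectivity of $r_X$. Uniqueness is automatic too, since $\phi_f$ must be the identity over the smooth locus of $Y$. In particular the $\phi_f$ are compatible with composition. This has the following consequence, which covers \'etale morphisms with arbitrary source and spaces whose stabilizers are only locally bounded.

\begin{cor}
Let $\mathcal X$ be a scheme, an algebraic space or a Deligne--Mumford stack with an \'etale cover by varieties with tame quotient singularities. There is a proper representable morphism $M(\mathcal X)\to\mathcal X$, with smooth source, whose pullback to every variety $V$ \'etale over $\mathcal X$ is $r_V$. It commutes with \'etale base change.
\end{cor}

\begin{proof}
The $\phi_f$ form a descent datum, and \'etale descent is effective for algebraic spaces. If $\mathcal X$ is a scheme, Zariski gluing suffices and produces a scheme.
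\end{proof}

The next two subsections are independent of each other. They are combined in \ref{conclusion}.

\subsection{Step 1: A Seifert bundle with smaller stabilizers}\label{step1}

\begin{proposition}\label{up}
Let $N\geq2$. To every $X\in\cC_N$ one can attach a projective morphism $X_1\to X$ and a Seifert bundle $P\to X_1$ with $P\in\cC_{N-1}$. The construction commutes with smooth base change on $X$. If $X\in\cC_{N-1}$, then $X_1=X$ and $P=X\times\Gm$.
\end{proposition}

\begin{proof}
For $j\in\mathbf Z$ and $V$ smooth over $X$, put
\[
I_j(V)=\{g\in\cO(V)\ :\ \ord_vg\geq j\text{ for all }v\in V\text{ with }|G_v|=N\}.
\]
This defines a sheaf of ideals in the \'etale topology of $X$. Let $(U,G)$ be a chart with $|G|\leq N$. The set $F\subset U$ of points with stabilizer of order $N$ is $U^G$ if $|G|=N$, and is empty otherwise. Let $J$ be its ideal, with $J^j=\cO(U)$ for $j\leq0$. As $F$ is smooth, a function lies in $J^j$ exactly when it vanishes to order at least $j$ at every point of $F$. Thus
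\begin{equation}\label{local}
I_j(U/G)=(J^j)^G.
\end{equation}
If $V$ is affine and smooth over $U/G$, then $(U\times_{U/G}V,G)$ is a chart of $V$, whose fixed scheme is the preimage of $U^G$. Invariants commute with flat base change, so \eqref{local} gives $I_j(V)=I_j(U/G)\,\cO(V)$. By \'etale descent, $I_j$ is a coherent ideal $\cI_j\subset\cO_X$, and it commutes with smooth base change.

Consider the sheaf of domains $\cB=\bigoplus_{j\in\mathbf Z}\cI_jt^j\subset\cO_X[t^{\pm1}]$. By \eqref{local}, the pullback of $\Spec\cB$ to $U/G$ is $D/G$, where
\[
D=\Spec\bigoplus_{j\in\mathbf Z}J^jt^j
\]
is the deformation to the normal bundle of $F$. The Cartier divisor $\{t^{-1}=0\}\subset D$ is the normal bundle of $F$, and its complement is $U\times\Gm$. So $D$ is smooth and $G$ acts tamely on it. In particular $\cB$ is finitely generated and normal, these being \'etale local properties. Over any open set of $X$ which lies in $\cC_{N-1}$, such as the smooth locus, we have $\cB=\cO_X[t^{\pm1}]$. Put
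\[
P=\Spec^+\cB,\qquad X_1=\Proj\cB_{\geq0}.
\]
In view of \ref{proj}, it only remains to see that $P\in\cC_{N-1}$.

Each $b\in Jt$ is a root of $\prod_{g\in G}(T-gb)$, whose non-leading coefficients are invariants of positive degree. So $\cB_{>0}$ and $Jt$ have the same zeros in $D$. The pullback of $P$ to $U/G$ is therefore $D^+/G$, where the open set $D^+\subset D$ consists of $(U\setminus F)\times\Gm$ and of the non-zero normal vectors to $F$. Points of the first kind have stabilizer of order less than $N$ by the definition of $F$, and points of the second kind by \ref{linear}(1).
\end{proof}

\subsection{Step 2: Lowering the index by truncation}\label{step2}

\begin{lemma}\label{truncation}
Let $l\geq2$ and let $P=\Spec\cR\to Y$ be a Seifert bundle of index at most $l$, with $P$ smooth. Let $\cB\subset\cR$ be the subalgebra generated by all $\cR_m$ with $m<l$, negative $m$ included. Then $\cB$ is finitely generated and $\Spec\cB$ is smooth. Over any open set where the index is at most $l-1$ we have $\cB=\cR$.
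\end{lemma}

\begin{proof}
Fix $y\in Y$. Among the homogeneous units of $\cR$ defined near $y$, let $u$ have the least positive degree $d\leq l$. Shrink $Y$ to an affine neighbourhood on which $u$ is a unit, and write $R,B$ for the rings of sections. Every homogeneous element of $R$ is a power of $u$ times an element of degree in $\{0,\dots,d-1\}$. If $d<l$ this gives $B=R$, and we are done. If $d=l$ it gives
\begin{equation}\label{generators}
B=R_0[u^{-1},R_1,\dots,R_{l-1}].
\end{equation}
So $B$ is a finitely generated domain, and $R$ is its localization at $u^{-1}$. The two rings have the same dimension, say $n+1$. We show that $\Spec B$ is smooth along the fibre over $y$. For this we localize $R_0$ at $y$, call its maximal ideal $\fm$, and use the ideals $\fn_R$ and $\fn_B$ of \ref{nakayama}.

By the choice of $u$, the degrees of the homogeneous units of $R$ are the multiples of $l$. Hence $R/\fn_R=k[u^{\pm1}]$, and $\fn_R$ defines a smooth curve in the smooth variety $P$. So $\fn_R/\fn_R^2$ is a graded $k[u^{\pm1}]$-module of rank $n$, and like every such module it has a homogeneous basis. By \ref{nakayama}, homogeneous lifts $x_1,\dots,x_n$ of this basis generate $\fn_R$. Multiplying by powers of $u$, we arrange that $0\leq\deg x_i<l$. Then $x_i\in\fn_B$. We claim that
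\begin{equation}\label{count}
B/\fn_B=k\qquad\text{and}\qquad\fn_B=(u^{-1},x_1,\dots,x_n)B.
\end{equation}

By \eqref{generators}, the elements of positive degree in $B$ lie in $\fn_R$. So $u\notin B$, that is, $u^{-1}\in\fn_B$. The proper ideal $\fn_B$ thus contains $u^{-1}$ and $\fm,R_1,\dots,R_{l-1}$. By \eqref{generators} again, it is generated by them and has quotient $k$. Now let $g$ belong to one of $\fm,R_1,\dots,R_{l-1}$. Then $g\in\fn_R$, so $g=\sum c_ix_i$ with $c_i\in R$ homogeneous and
\[
\deg c_i=\deg g-\deg x_i<l.
\]
Therefore $c_i\in B$, which proves \eqref{count}.

Thus $\fn_B$ is a closed point of an $(n+1)$-dimensional variety, cut out by $n+1$ functions. It is a smooth point. The singular locus of $\Spec B$ is $\Gm$-stable, so its ideal is homogeneous. This ideal is not contained in $\fn_B$, so it is the unit ideal by \ref{nakayama}.
\end{proof}

\begin{example}
Let $R=k[u^{\pm1},x_1,\dots,x_n]$ with $\deg u=l$ and $\deg x_i=a_i$, where $0<a_i<l$. Then $Y=\mathbf A^n/\mu_l$ is the cyclic quotient of type $\frac1l(a_1,\dots,a_n)$. Here $B=k[u^{-1},x_1,\dots,x_n]$, and $\Proj B_{\geq0}$ is the blow-up of $Y$ with weights $a_1,\dots,a_n$.
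\end{example}

\begin{proposition}\label{down}
Let $P\to Y$ be a Seifert bundle with $P$ smooth, of index one over some non-empty open set. One can attach to it a smooth variety $E(P)$ and a projective morphism $E(P)\to Y$ which is an isomorphism over every open set where the index is one. The construction commutes with smooth base change on $Y$.
\end{proposition}

\begin{proof}
Suppose that the index is at most $l$, with $l\geq2$. Take $\cB$ as in \ref{truncation}. It equals $\cR$ where the index is one, so $\cB_{>0}\neq0$. Let $\tau_lP$ be the Seifert bundle $\Spec^+\cB\to\Proj\cB_{\geq0}$. By \ref{truncation} and \ref{proj}, its total space is smooth, its base is projective over $Y$, its index is at most $l-1$, and it agrees with $P$ wherever $P$ has index at most $l-1$.

Define $E(P)$ to be the base of $\tau_2\tau_3\cdots\tau_lP$. This bundle has index one and smooth total space, so $E(P)$ is smooth. Taking a larger $l$ only adds steps which change nothing. Finally, the bound $l$ is preserved by smooth base change, and each truncation commutes with it by flatness.
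\end{proof}

\subsection{Proof of the Main Theorem}\label{conclusion}

We construct, by induction on $N$, a resolution $M_N$ on the class $\cC_N$ which has the properties in \ref{main} and agrees with $M_{N-1}$ on $\cC_{N-1}$. Together these define $M$. Put $M_1(X)=X$.

Let $N\geq2$ and $X\in\cC_N$. Take $P\to X_1$ from \ref{up}, and let $Q=M_{N-1}(P)$. The action $a$ and the projection $p$ are smooth morphisms $\Gm\times P\to P$, so by induction we have a morphism
\[
\Gm\times Q=p^*Q\simeq M_{N-1}(\Gm\times P)\simeq a^*Q\longrightarrow Q
\]
lifting $a$. Since $Q\to P$ is birational, this lift is unique and satisfies the axioms of an action. By \ref{descent}, $Q$ is a Seifert bundle over $X_2=Q/\Gm$.

Over the smooth locus $X^{\mathrm{sm}}$, the variety $P$ is $X^{\mathrm{sm}}\times\Gm$, which is smooth. So $Q=P$ there, and $Q\to X_2$ restricts to the trivial bundle $X^{\mathrm{sm}}\times\Gm\to X^{\mathrm{sm}}$. Hence \ref{down} applies, and we set $M_N(X)=E(Q)$:
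\[
\begin{CD}
@. Q @>>> P\\
@. @VVV @VVV\\
M_N(X) @>>> X_2 @>>> X_1 @>>> X.
\end{CD}
\]
The variety $M_N(X)$ is smooth. The three arrows in the bottom row are projective and are isomorphisms over $X^{\mathrm{sm}}$.

Let $f:Y\to X$ be smooth. By \ref{up}, the bundle attached to $Y$ is $f^*P$. As $f^*P\to P$ is smooth, induction gives $M_{N-1}(f^*P)=f^*Q$, equivariantly because the lifted action is unique. By \ref{descent} its quotient is $f^*X_2$, and by \ref{down} we get $M_N(Y)=E(f^*Q)=f^*M_N(X)$.

Lastly, suppose that $X\in\cC_{N-1}$. Then $P=X\times\Gm$, so $Q=M_{N-1}(X)\times\Gm$ by induction. This bundle has index one, and therefore $M_N(X)=M_{N-1}(X)$. \qed

\end{document}
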